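\documentclass[aip,jmp,amssymb,amsmath]{revtex4-1}
\usepackage{amsfonts,amsthm,mathtools,hyperref}

\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\W}{\mathbf{W}_2}
\newcommand{\id}{\mathrm{id}}
\allowdisplaybreaks

\begin{document}
\title{Minimal dissipation of time-inhomogeneous Langevin dynamics driven by a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least entropy production needed to drive underdamped Langevin dynamics
between two equilibrium states in a given time, using only a position-dependent
potential. For many particles under collective control we determine the minimum per
particle for arbitrary end states, duration and friction. It is the value of a convex
optimal transport problem coupled to a kinetic temperature. If the entropy change
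$\Delta$ is nonpositive, it equals $\xi\W^2/T+\Delta^2/(\xi nT+\Delta)$, and the
transition is impossible for $T\le|\Delta|/(\xi n)$. We prove that the same value is exact
for a single system whose end states are Gaussian, or are related by an optimal
transport map with constant Jacobian at most one. This gives an exact finite-time
Landauer principle with inertia. For other end states of a single system we obtain
upper and lower bounds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

A system that is driven between two equilibrium states in finite time dissipates part of
the work done on it. The mean dissipated work is the relative entropy between the
forward process and the time reversal of the reverse process.~\cite{crooks,kawai} It
measures the irreversibility of the trajectories used in Jarzynski's
equality,~\cite{jarzynski} and it is the price of erasing information
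quickly.~\cite{proesmans} For Brownian (overdamped) dynamics its minimum over all driving
potentials is known. It is proportional to the squared Wasserstein distance between the
end states, divided by the duration.~\cite{aurell11,aurell12} For dynamics with inertia
the corresponding problem has remained open. The force acts on the momentum but depends
only on the position, so a function of $n$ variables has to steer a density in $2n$
variables.

We consider the time-inhomogeneous Langevin dynamics in $\R^n\times\R^n$,
\begin{equation}
 dq(s)=p(s)\,ds,\qquad
 dp(s)=-\nabla V(q(s),s)\,ds-\xi p(s)\,ds+\sqrt{2\xi}\,dw(s),\qquad s\in[0,T],
 \label{langevin}
\end{equation}
with friction $\xi>0$, in units where the mass and the bath temperature are one. Let
$M_\theta$ be the centered Gaussian density with covariance $\theta I_n$. The process starts
from $\pi^0=\rho^0\otimes M_1$ and has to reach $\pi^1=\rho^1\otimes M_1$. Throughout,
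$\rho^0$ and $\rho^1$ are bounded probability densities on $\R^n$ with finite second moments.
The mean heat released to the bath is
\begin{equation}
 Q(V)=\xi\int_0^T\big(\E|p(s)|^2-n\big)\,ds .
 \label{heat}
\end{equation}
The entropy production of the transition is $Q(V)+\Delta$, where
$\Delta=S(\rho^1)-S(\rho^0)$ and $S(\rho)=-\int\rho\ln\rho$.

The first result (Theorem~\ref{thm-many}) solves the problem in the thermodynamic limit.
Take $N$ particles, to be driven from $(\pi^0)^{\otimes N}$ to $(\pi^1)^{\otimes N}$ by an
arbitrary potential $V(q_1,\dots,q_N,s)$. For all $\rho^0,\rho^1,T$ and $\xi$, the minimal heat
per particle converges to the value $\mathcal C_T$ of a convex problem, stated in
\eqref{plan}--\eqref{value}. Its unknowns are a curve of position densities and one
scalar function of time, the kinetic temperature. If $\Delta\le0$, then
\begin{equation}
 \mathcal C_T+\Delta=\frac{\xi\,\W^2(\rho^0,\rho^1)}{T}+\frac{\Delta^2}{\xi nT+\Delta}
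 \qquad\text{for } T>\frac{|\Delta|}{\xi n},
 \label{formula}
\end{equation}
and $\mathcal C_T=\infty$ for smaller $T$. The first term in \eqref{formula} is the overdamped
cost. The second is the cost of passing entropy to the bath through the momenta.

The second result (Theorem~\ref{thm-one}) concerns a single system of any dimension.
Its minimal heat is at least $\mathcal C_T$. It equals $\mathcal C_T$ for all Gaussian end
states, and whenever the optimal transport map has a constant Jacobian at most one. The
latter class contains every compression of one uniform distribution onto another, and so
includes the erasure of a bit stored in a box (Example~\ref{ex-landauer}). For other end
states we give an upper bound. When the logarithmic Jacobian is bounded and the driving
is slow, the gap between the two bounds is its variance divided by $\xi nT$, to leading
order.

The third result (Theorem~\ref{thm-work}) expresses these minima in terms of work. For
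Gibbs end states whose potentials have bounded Hessians, $\mathcal C_T+\Delta$ is the least
dissipated work among protocols that begin and end with the given potentials and leave
a vanishing relative entropy at time $T$.

The lower bound comes from the entropy balance. The main difficulty is to approach it
with a potential. The bound asks for the positions to follow a Wasserstein geodesic
while the momenta are held at a constant temperature that differs from that of the bath.
For a given smooth density of positions, Liouville's theorem leaves no freedom to choose
this temperature. We recover the freedom by confining the particle in one of many small
containers. Squeezing a container heats its content reversibly, and the cost of doing so
vanishes with its size. The containers are carried along the transport and are repacked
from time to time, so that they can follow its shear.

We now describe related work. Zhang~\cite{zhang} derived the relative entropy production
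formula for \eqref{langevin}, bounded the relative entropy along a given protocol, and
identified the time reversal of the reverse process with an optimally controlled process.
That control depends on the momentum. The present paper starts from the same entropy
balance and optimizes over mechanical protocols. Optimal protocols with inertia were
studied for harmonic traps by Gomez-Marin, Schmiedl and Seifert,~\cite{gomez} and for
general potentials by regularization and expansion around the overdamped
limit.~\cite{mg-schwieger,sanders24} Recent work treats very fast
driving~\cite{blaber} and gives numerical and perturbative solutions of a related
Schr\"odinger bridge problem.~\cite{sanders26} The closest general result is the lower bound
$\xi\W^2/T$ of Dechant and Sakurai,~\cite{dechant-sakurai} who point out that it is not
tight; see Ref.~\onlinecite{sabbagh} for further bounds. The heating of an underdamped
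memory during erasure was measured and modeled in Refs.~\onlinecite{dago22,dago23}.
Ref.~\onlinecite{barros} proposes an idealized protocol for fast erasure, and describes the
dependence of the optimal work on the duration as open.

Several ingredients have precedents. Strokes at constant kinetic temperature, with a
cost of the same form as the last term of \eqref{formula}, are optimal in models of
Brownian engines at low friction.~\cite{dechant-kiesel,chen} The solutions in
Lemma~\ref{lemma-exact} are a dissipative version of scale-invariant
driving.~\cite{guery,deffner} The approximation of maps by rearrangements of small cubes
goes back to Lax~\cite{lax} and Shnirelman.~\cite{shnirelman} Advantages of collective
control were found, in other models, in Ref.~\onlinecite{rolandi}. To our knowledge, the
variational formula, the construction that matches it, and the resulting exact minima
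over all potentials are new. As in the overdamped theory, we put no bound on the strength
or the spatial resolution of the potential.

Section~\ref{sec-lower} formulates the problem and proves the lower bound.
Section~\ref{sec-construction} constructs the protocols, and Section~\ref{sec-results}
proves the three theorems. Two technical proofs are given in
Appendices~\ref{app-entropy} and~\ref{app-walls}.

We end this section with notation and standard facts.~\cite{ags,mccann} We identify
measures with their densities and put $S=-\infty$ for measures without a density. The
entropy $S$ is concave and subadditive. It is upper semicontinuous under weak convergence
with bounded second moments. We write $|\dot\rho_s|$ for the metric speed of a curve in the
Wasserstein distance $\W$. If the curve solves a continuity equation with velocity $u_s$,
then $|\dot\rho_s|\le\|u_s\|_{L^2(\rho_s)}$. Let $\nu,\nu'$ have finite second moments and finite
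entropies. The optimal transport (Brenier) map $B$ from $\nu$ to $\nu'$ is the gradient of a
convex function. The Alexandrov Hessian $\nabla B$ of this function satisfies
$\det\nabla B=\nu/(\nu'\circ B)$, $\nu$-a.e. In particular,
\begin{equation}
 \int\ln\det\nabla B\,d\nu=S(\nu')-S(\nu).
 \label{monge-ampere}
\end{equation}
Moreover, $S$ is concave along the geodesic $((1-t)\id+tB)_\#\nu$. Finally,
$K=[-\frac12,\frac12]^n$ is the unit cube.

\section{The control problem and a lower bound}
\label{sec-lower}

Section~\ref{subsec-plans} defines the minimal heat and the value $\mathcal C_T$.
Section~\ref{subsec-lower} shows that no protocol does better than $\mathcal C_T$.

\subsection{Protocols and plans}
\label{subsec-plans}

A \emph{protocol} is a $C^\infty$ function $V$ on $\R^n\times[0,T]$ such that $\nabla^2V$ is
bounded and $|\partial_sV|\le C(1+|q|^2)$. The bounds may depend on $V$. We write $\pi_s$ for
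the law of $(q(s),p(s))$. For $N$ particles we use \eqref{langevin} and \eqref{heat} in
dimension $nN$, with $\pi_0=(\pi^0)^{\otimes N}$. Define
\begin{equation}
 Q_{N,\eta}=\inf\Big\{\frac{Q(V)}N:\ \W^2\big(\pi_T,(\pi^1)^{\otimes N}\big)\le\eta N\Big\},
 \qquad Q^*_T=\lim_{\eta\downarrow0}Q_{1,\eta},
 \label{minimal-heat}
\end{equation}
with $\inf\emptyset=\infty$. Thus $Q_T^*$ is the minimal heat for one system.

For a positive function $\theta$ with $\theta,1/\theta\in L^1(0,T)$, put
\[
 \sigma_\theta(s)=\xi n\int_0^s\Big(\frac1{\theta(t)}-1\Big)dt .
\]
This is the entropy that Maxwellian momenta at temperature $\theta$ receive from the bath.
It decreases when $\theta$ is increased. A \emph{plan} consists of such a function and an
absolutely continuous curve $(\rho_s)$ from $\rho^0$ to $\rho^1$, satisfying
\begin{equation}
 \sigma_\theta(s)\le S(\rho_s)-S(\rho^0)+\frac n2\ln\theta(s)\quad\text{for a.e. }s,
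 \qquad \sigma_\theta(T)\le\Delta .
 \label{plan}
\end{equation}
We define
\begin{equation}
 \mathcal C_T=\inf_{\text{plans}}\ \xi\int_0^T\Big(|\dot\rho_s|^2+n\big(\theta(s)-1\big)\Big)ds .
 \label{value}
\end{equation}
In the variables density, flux and $\ln\theta$, this is a convex problem. Put
\[
 h_T(z)=-\frac{\xi nTz}{\xi nT+z}\quad\text{for }z>-\xi nT,\qquad h_T(z)=\infty\quad\text{otherwise},
\]
so that $h_T(z)+z=z^2/(\xi nT+z)$ in the first case. From now on $\W$ without arguments
means $\W(\rho^0,\rho^1)$.

The following paths will be used twice. Let $t_0\in[0,T/2)$ and $\bar z\ge0$, with
$\bar z=0$ if $t_0=0$. Put $T'=T-2t_0$ and $a_*=(1+\bar z/(\xi nT'))^{1/2}$. Let $a(s)$ and
$t(s)$ be the piecewise linear functions with values $1,a_*,a_*,1$ and $0,0,1,1$ at the
times $0,t_0,T-t_0,T$. If $B$ is the Brenier map from $\rho^0$ to $\rho^1$, the maps
\begin{equation}
 X_s=a(s)\big((1-t(s))\,\id+t(s)B\big)
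 \label{path}
\end{equation}
have the action
\begin{equation}
 \mathcal A:=\xi\int_0^T\!\!\int|\dot X_s|^2d\rho^0ds
 =\frac{\xi a_*^2\W^2}{T'}+\frac{\xi(a_*-1)^2}{t_0}\int|q|^2(\rho^0+\rho^1)\,dq,
 \label{action}
\end{equation}
where the last term is absent if $t_0=0$. For $\zeta\in(-\xi nT',\bar z]$, let
$\theta_\zeta=\xi nT'/(\xi nT'+\zeta)$ on $[t_0,T-t_0]$ and $\theta_\zeta=1$ elsewhere. Then
\begin{equation}
 \sigma_{\theta_\zeta}(s)=t(s)\zeta,\qquad a(s)^2\theta_\zeta(s)\ge1,\qquad
 \xi n\int_0^T(\theta_\zeta-1)\,ds=h_{T'}(\zeta).
 \label{theta-zeta}
\end{equation}

\begin{prop}
\label{prop-value}
We have $\mathcal C_T\ge\xi\W^2/T+h_T(\Delta)$, with equality if $\Delta\le0$. For either sign
of $\Delta$,
\begin{equation}
 \mathcal C_T+\Delta=\frac1T\Big(\xi\W^2+\frac{\Delta^2}{\xi n}\Big)+O(T^{-2})
 \qquad\text{as }T\to\infty .
 \label{slow}
\end{equation}
\end{prop}
\begin{proof}
Every plan satisfies $\int|\dot\rho_s|^2ds\ge\W^2/T$ and $0<\xi n\int\theta^{-1}\le\xi nT+\Delta$.
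Since $\int\theta\int\theta^{-1}\ge T^2$, the lower bound follows.

Suppose that $-\xi nT'<\Delta\le\bar z$, and let $\rho_s=(X_s)_\#\rho^0$. Concavity along
geodesics gives $S(\rho_s)-S(\rho^0)\ge t(s)\Delta+n\ln a(s)$. By \eqref{theta-zeta},
$(\rho,\theta_\Delta)$ is a plan, so $\mathcal C_T\le\mathcal A+h_{T'}(\Delta)$. The choice
$t_0=\bar z=0$ gives equality for $\Delta\le0$. The choice $t_0=1$, $\bar z=|\Delta|$ gives
\eqref{slow}.
\end{proof}

In particular, if $\Delta\ne0$, the leading term of \eqref{slow} is smallest at the friction
$\xi=|\Delta|/(\sqrt n\,\W)$.

\subsection{Entropy estimate}
\label{subsec-lower}

The next lemma combines the entropy balance (cf.\ Ref.~\onlinecite{zhang}, Proposition~2)
with the Cram\'er--Rao inequality. It is proved in Appendix~\ref{app-entropy}.

\begin{lemma}
\label{lemma-entropy}
For a protocol $V$, let $u_s(q)=\E(p(s)\,|\,q(s)=q)$ and
$\theta(s)=\frac1n\E|p(s)-u_s(q(s))|^2$. Then, for all $s\in[0,T]$,
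\[
 \|\pi_s\|_\infty\le e^{\xi ns}\|\pi_0\|_\infty,\qquad S(\pi_s)-S(\pi_0)\ge\sigma_\theta(s).
\]
\end{lemma}

For a law $\mu$ of $N$ particles, let $\bar\mu$ be the average of its one-particle marginals.
Then $S(\mu)\le NS(\bar\mu)$ and $N\W^2(\bar\mu,\bar\mu')\le\W^2(\mu,\mu')$.

\begin{prop}
\label{prop-lower}
Let $V_k$ be protocols for $N_k\ge1$ particles, with final laws $\pi_T^k$. If
$\bar\pi^k_T\to\pi^1$ weakly with bounded second moments, then
$\liminf_kQ(V_k)/N_k\ge\mathcal C_T$.
\end{prop}
\begin{proof}
We may assume that $Q(V_k)/N_k$ has a finite limit. Let $\theta_k$ be given by
Lemma~\ref{lemma-entropy} in dimension $nN_k$, and let $\rho^k_s$ be the position marginal of
$\bar\pi_s^k$. The law of $q(s)$ solves the continuity equation with velocity $u_s$, and
$\E|p|^2=\E|u_s(q)|^2+nN_k\theta_k$. Hence
\begin{equation}
 \frac{Q(V_k)}{N_k}\ge\xi\int_0^T\big(|\dot\rho^k_s|^2+n(\theta_k-1)\big)ds .
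 \label{cost-k}
\end{equation}
Gaussians maximize entropy at given variance, so the conditional entropy of $p$ given $q$
is at most $\frac{nN_k}2\ln(2\pi e\theta_k)$. Lemma~\ref{lemma-entropy} therefore gives
\begin{equation}
 \sigma_{\theta_k}(s)\le S(\rho_s^k)-S(\rho^0)+\frac n2\ln\theta_k(s),\qquad
 \sigma_{\theta_k}(T)\le S(\bar\pi^k_T)-S(\pi^0).
 \label{constraint-k}
\end{equation}
Thus $\theta_k$ and $1/\theta_k$ are bounded in $L^1$, and the curves $\rho^k$ have bounded
action and bounded second moments.

Pass to a subsequence with the following four properties. The integrals $\int\theta_k$
converge. For every $s$, $\rho_s^k\to\rho_s$ weakly (Arzel\`a--Ascoli); the action is lower
semicontinuous under this convergence. For every $s$, $\sigma_{\theta_k}(s)\to\sigma_\infty(s)$
(Helly). The Ces\`aro means of $\theta_k$ converge a.e.\ to a function $\theta$
(Koml\'os' theorem,~\cite{komlos} which applies to any sequence bounded in $L^1$).

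Fatou's lemma and the convexity of $x\mapsto1/x$ give $\int\theta\le\lim\int\theta_k$ and
$\sigma_\theta\le\sigma_\infty$. By \eqref{constraint-k} and upper semicontinuity of $S$, we have
$\sigma_\infty(T)\le\Delta$ and, a.e.,
\[
 \theta(s)\ge\liminf_k\theta_k(s)\ge\exp\Big(\frac2n\big(\sigma_\infty(s)-S(\rho_s)+S(\rho^0)\big)\Big).
\]
So $(\rho,\theta)$ is a plan, and \eqref{cost-k} bounds its cost.
\end{proof}

\section{Construction of protocols}
\label{sec-construction}

In Section~\ref{subsec-containers} we show that a potential can move and squeeze disjoint
containers independently of each other. In Section~\ref{subsec-flow} we use such containers
to realize a given flow with a prescribed kinetic temperature.

\subsection{Moving containers}
\label{subsec-containers}

A \emph{container} is a triple of smooth functions on $[0,T]$: a center $c\in\R^n$, a side
length $\lambda>0$ and a temperature $\theta>0$. They are required to satisfy
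\begin{equation}
 \frac d{ds}\ln\big(\lambda\sqrt\theta\big)=\xi\Big(\frac1\theta-1\Big).
 \label{container-ode}
\end{equation}
At time $s$ the container occupies the cube $c+\lambda K$. We associate with it
\begin{equation}
 y=\frac{q-c}\lambda,\qquad u=\dot c+\dot\lambda y,\qquad
 P(y,s)=-\lambda(\ddot c+\xi\dot c)\cdot y-\frac\lambda2(\ddot\lambda+\xi\dot\lambda)|y|^2 .
 \label{container-data}
\end{equation}
The Fokker--Planck equation of \eqref{langevin} is $\mathcal D_Vf=0$, where
\[
 \mathcal D_Vf=\partial_sf+p\cdot\nabla_qf-\nabla V\cdot\nabla_pf-\xi\,\mathrm{div}_p(pf+\nabla_pf).
\]

\begin{lemma}
\label{lemma-exact}
Let $g>0$ and $\chi$ be smooth functions of $y$. Put $F=\lambda^{-n}g(y)M_\theta(p-u)$ and
$V=-\theta\ln g(y)+P(y,s)$. Then $\mathcal D_V(\chi F)=\lambda^{-1}F\,\nabla\chi\cdot(p-u)$.
\end{lemma}
\begin{proof}
Write $\tilde p=p-u$. We have $(\partial_s+p\cdot\nabla_q)y=\tilde p/\lambda$ and
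$(\partial_s+p\cdot\nabla_q)u=\ddot c+\ddot\lambda y+\dot\lambda\tilde p/\lambda$. Differentiating
$\ln F$ gives
\[
 \frac{\mathcal D_VF}F=\Big(\frac{\dot\lambda}\lambda+\frac{\dot\theta}{2\theta}-\frac\xi\theta+\xi\Big)
 \Big(\frac{|\tilde p|^2}\theta-n\Big)
 +\frac{\tilde p}\theta\cdot\Big(\nabla_qV+\frac\theta\lambda\nabla\ln g+\ddot c+\ddot\lambda y+\xi u\Big).
\]
The first term vanishes by \eqref{container-ode}, and the second by the choice of $V$. The
factor $\chi$ is differentiated only by $\partial_s+p\cdot\nabla_q$.
\end{proof}

Fix $\ell>0$ and tile $\R^n$ by the cells $o_i+\ell K$, where $o_i\in\ell(\mathbb Z+\frac12)^n$.
A \emph{container motion} assigns a container $(c_i,\lambda_i,\theta_i)$ to each cell so that,
for some $\tau,\kappa>0$, the following hold.
\begin{enumerate}
\item[(C1)] The functions $\lambda_i^{\pm1},\theta_i^{\pm1}$ and the derivatives of orders one to
three of $c_i,\lambda_i,\theta_i$ are bounded uniformly in $i$.
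\item[(C2)] On $[0,\tau]$ we have $c_i=o_i$, and $\lambda_i=\lambda$ is nonincreasing and independent
of $i$. Near $s=0$ we have $\lambda=\ell$ and $\theta_i=1$.
\item[(C3)] For $s\in[\tau,T]$ the cubes $c_i(s)+(1+\kappa)\lambda_i(s)K$ are pairwise disjoint.
\end{enumerate}
With $y_i,u_i$ as in \eqref{container-data} and
$g_i(y)=\ell^n\rho^0(o_i+\ell y)\mathbf 1_K(y)$, put
\begin{equation}
 F_s(q,p)=\sum_i\lambda_i^{-n}g_i(y_i)M_{\theta_i}(p-u_i).
 \label{ideal}
\end{equation}
Then $F_0=\pi^0$, and $F_s$ is the evolution one would obtain with hard walls. The next
proposition, proved in Appendix~\ref{app-walls}, replaces the walls by smooth potentials.

\begin{prop}
\label{prop-walls}
For every container motion there is a sequence of protocols along which
$\pi_T\to F_T$ in $\W$ and $Q\to\xi\int_0^T(\int|p|^2F_s\,dq\,dp-n)\,ds$.
\end{prop}

\subsection{Realization of a flow}
\label{subsec-flow}

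By a \emph{flow} we mean the maps $X_s$, with $X_0=\id$, generated by a vector field $b(q,s)$
of the following kind. The gradient $\nabla b$ is bounded, and $[0,T]$ splits into finitely
many intervals on each of which $b$ is $C^\infty$ up to the endpoints. Put
\[
 A_s(x)=\nabla X_s(x),\qquad J(x,s)=\ln\det A_s(x).
\]
A \emph{schedule} is a pair $(\theta,\vartheta)$, where $\theta$ is a smooth positive function on
$[0,T]$ and $\vartheta>0$ is a final temperature. It \emph{fits} a continuous function $j$ if
\begin{equation}
 \sigma_\theta(s)<j(s)+\frac n2\ln\theta(s)\quad\text{for all }s\in[0,T],\qquad
 \sigma_\theta(T)<j(T)+\frac n2\ln\vartheta .
 \label{fit}
\end{equation}
It \emph{fits at $x$} if it fits $J(x,\cdot)$. This is an open condition on $x$. If
$\|\nabla b\|\le L$, then $J\ge-nLT$, so the constant schedule $(\Theta,\Theta)$ with
$\Theta=2e^{2LT}$ fits at every point.

\begin{prop}
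\label{prop-flow}
Let $X$ be a flow. Let $x\mapsto(\theta_x,\vartheta_x)$ be a Borel map with finitely many values,
such that $(\theta_x,\vartheta_x)$ fits at $x$ for every $x$. Let $x\sim\rho^0$ and $G\sim M_1$ be
independent. Then there is a sequence of protocols along which
\[
 \pi_T\to\mathrm{law}\big(X_T(x),\sqrt{\vartheta_x}\,G\big)\ \text{ in }\W,\qquad
 Q\to\xi\,\E\int_0^T\Big(|\dot X_s(x)|^2+n(\theta_x(s)-1)\Big)ds .
\]
\end{prop}
\begin{proof}
\emph{Step 1: reduction to a compact set.}
Let $\chi$ be a smooth compactly supported function that equals one near the origin. The
fields $\chi(\cdot/R)\,b$, $R\ge1$, have gradients bounded by a constant $L$ independent of
$R$. Call the corresponding schedule $(\Theta,\Theta)$ the default schedule.

In each of the finitely many sets on which the given assignment is constant, choose a
compact subset of almost full $\rho^0$-measure. In a fine dyadic grid, no closed cube meets
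two of these compact sets, and a cube that meets one of them consists of points at which
the corresponding schedule fits. Assign that schedule to the cube, and assign the default
schedule everywhere else. Then replace $b$ by $\chi(\cdot/R)\,b$, with $R$ so large that the
trajectories starting near the selected cubes are unchanged.

These changes alter the two limits in the statement by arbitrarily little, by dominated
convergence. We may therefore assume that $b$ is supported in the interior of a finite
union $\Omega$ of dyadic cubes, that each of these cubes has one schedule which fits on its
closure, and that the default schedule is used outside $\Omega$.

\emph{Step 2: packing patterns.}
For a schedule put
\[
 \lambda(s)=\theta(s)^{-1/2}e^{\sigma_\theta(s)/n},\qquad
 \bar\lambda=\vartheta^{-1/2}e^{\sigma_\theta(T)/n}.
\]
The schedule fits at $x$ exactly when $\lambda(s)^n<\det A_s(x)$ for all $s$ and
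$\bar\lambda^n<\det A_T(x)$. All pairs $(A_s(x),\lambda(s))$ and $(A_T(x),\bar\lambda)$ that occur lie
in a compact subset of $\{(A,\lambda):0<\lambda^n<\det A\}$.

Given an integer $m$, a \emph{packing} for $(A,\lambda)$ is a family
$\mathbf y=(y_1,\dots,y_{m^n})$ such that the closed cubes $y_\alpha+(\lambda/m)K$ are disjoint and
lie in the interior of $AK$. If $n=1$, we list the points in increasing order. A grid of
mesh $d$ has at least $(\det A-Cd)/d^n$ cubes in the interior of $AK$, with $C$ uniform on our
compact set. Taking $d$ slightly larger than $\lambda/m$ shows that one large $m$ admits
packings for all the pairs. Fix this $m$.

A packing remains a packing for nearby pairs. Hence for each $x$ there are times
$0=s_0<\dots<s_k=T$ and families $\mathbf y^1,\dots,\mathbf y^{k+1}$ as follows. For
$1\le j\le k$, $\mathbf y^j$ is a packing for $(A_s(x),\lambda(s))$ for all $s\in[s_{j-1},s_j]$, and
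$\mathbf y^{k+1}$ is a packing for $(A_T(x),\bar\lambda)$. Let $\mathbf y^0$ consist of the centers
of the $m^n$ equal subcubes of $K$.

For $0\le j\le k$, both $\mathbf y^j$ and $\mathbf y^{j+1}$ are configurations of distinct points
in the interior of $A_{s_j}(x)K$. Join them by a smooth path of such configurations that is
constant near its ends. If $n\ge2$, this is possible because the configuration space of an
open convex set is connected. If $n=1$, interpolate linearly. We call these data a
\emph{pattern}.

A pattern for $x$ is also valid at nearby points with the same schedule, and one pattern
serves all points outside $\Omega$. By compactness, finitely many patterns suffice. Refine
their time partitions to a common one that contains the break points of $b$. There is also
a uniform margin $\kappa\in(0,1)$. Namely, at every $x$ one of the patterns has these
properties:
\begin{itemize}
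\item the cubes of its packings, enlarged by the factor $1+\kappa$, are disjoint and lie in
$(1-\kappa)A_s(x)K$ at the relevant times $s$;
\item along the $j$th path, the cubes of side $\kappa$ centered at the moving points are disjoint
and lie in $(1-\kappa)A_{s_j}(x)K$.
\end{itemize}

\emph{Step 3: the container motion.}
Fix $\Theta_*>1$ larger than all the temperatures in the schedules, and so large that
$4\Theta_*^{-1/2}e^{\sigma_\theta(s)/n}\le\kappa$ for all schedules and all $s$. Let $\varepsilon$ be a
small dyadic number. Put $\tau=\varepsilon^{3/2}$ and $\ell=\varepsilon/m$. The constants below do not
depend on $\varepsilon$.

Choose a smooth time change $r$ with $0\le\dot r\le C$, such that $r(s)=s_j$ when
$|s-s_j|\le3\tau$, and $r(s)=s$ at distance at least $4\tau$ from all the $s_j$. The $j$th
\emph{repacking interval} is $[s_j+\tau,s_j+2\tau]$ for $j<k$, and $[T-2\tau,T-\tau]$ for $j=k$.

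Consider a cube $x+\varepsilon K$ of the dyadic grid, with the schedule and the pattern of its
center $x$. Let $\mathbf y(s)$ start at $\mathbf y^0$, run through the $j$th path during the $j$th
repacking interval, and be constant at other times. Choose a smooth temperature
$\hat\theta\le\Theta_*$, with $|d\hat\theta/ds|\le C/\tau$, as follows.
\begin{itemize}
\item On $[0,\tau]$ it is nondecreasing, equal to $1$ near $0$, and the same for all cubes.
\item On $[\tau,T-\tau]$ it is at least $\theta$. It equals $\Theta_*$ on the repacking intervals, and it
equals $\theta$ at distance at least $3\tau$ from all the $s_j$.
\item On $[T-\tau,T]$ it is at least $\vartheta$, and it equals $\vartheta$ near $T$.
\end{itemize}
Put $\hat\lambda=\hat\theta^{-1/2}e^{\sigma_{\hat\theta}/n}$. To the $m^n$ cells of $x+\varepsilon K$ assign the
containers
\[
 \big(X_{r(s)}(x)+\varepsilon y_\alpha(s),\ \ell\hat\lambda(s),\ \hat\theta(s)\big),\qquad\alpha=1,\dots,m^n .
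\]
They satisfy \eqref{container-ode} and (C2). We make the same choices for all cubes outside
$\Omega$, so that (C1) holds as well.

To check (C3), note that $\sigma_{\hat\theta}=\sigma_\theta+O(\tau)$. Hence
$\hat\lambda(s)\le(1+O(\tau))\lambda(r(s))$ on $[\tau,T-\tau]$, and $\hat\lambda\le(1+O(\tau))\bar\lambda$ on
$[T-\tau,T]$. On the repacking intervals we have $\hat\lambda\le\kappa/2$ and $r(s)=s_j$. For small
$\varepsilon$ and $s\ge\tau$, the containers of $x+\varepsilon K$, enlarged by the factor $1+\kappa/2$, are
therefore disjoint and lie in
\[
 X_{r(s)}(x)+\varepsilon(1-\kappa)A_{r(s)}(x)K .
\]
The maps $X_s^{-1}$ have uniformly bounded second derivatives. So, for small $\varepsilon$, this set
lies in the image under $X_{r(s)}$ of the interior of $x+\varepsilon K$. These images are disjoint
for different cubes, which proves (C3).

\emph{Step 4: the cost.}
Consider the containers of the cube that contains a point $x'$. At distance at least $4\tau$
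from the $s_j$, their velocity fields \eqref{container-data} equal $\dot X_s(x')+O(\varepsilon)$ and their
temperature is $\theta_{x'}(s)$. The remaining times have measure $O(\tau)$. During them the
velocities are $O(1+\varepsilon/\tau)$ and the temperature is at most $\Theta_*$, so their contribution
to the heat is
\[
 O(\tau+\varepsilon^2/\tau)=O(\varepsilon^{1/2}).
\]
At time $T$ the containers lie within $O(\varepsilon)$ of $X_T(x')$, with velocity $O(\varepsilon)$ and
temperature $\vartheta_{x'}$. The heat and the final law of \eqref{ideal} thus converge to the
stated limits as $\varepsilon\to0$. Apply Proposition~\ref{prop-walls} for each $\varepsilon$ and take a
diagonal sequence.
\end{proof}

\section{Minimal dissipation}
\label{sec-results}

We first approximate plans by flows and schedules (Section~\ref{subsec-approx}). We then
treat many particles (Section~\ref{subsec-many}), one system (Section~\ref{subsec-one}), and
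the formulation in terms of work (Section~\ref{subsec-work}).

\subsection{Approximation of plans}
\label{subsec-approx}

\begin{lemma}
\label{lemma-strict}
Let $j$ be continuous, and let $\theta>0$ satisfy $\theta,1/\theta\in L^1$,
$\sigma_\theta\le j+\frac n2\ln\theta$ a.e., and $\sigma_\theta(T)\le j(T)$. Then there are schedules
$(\theta',1)$ that fit $j$, with $\|\theta'-\theta\|_{L^1}$ arbitrarily small.
\end{lemma}
\begin{proof}
The function $\phi=\exp(\frac2n(\sigma_\theta-j))$ is continuous and positive, and $\theta\ge\phi$
a.e. Fix a small $c>0$. Let $\theta'$ be a mollification of $(1+c)\theta$, extended by reflection
at the endpoints. If the mollification is fine enough, then $\theta'\ge(1+c/2)\phi$ everywhere,
and $\sigma_{\theta'}$ is uniformly as close as we wish to $\sigma_{(1+c)\theta}$. Since
$\sigma_{(1+c)\theta}\le\sigma_\theta$, strictly at $T$, \eqref{fit} follows.
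\end{proof}

\begin{lemma}
\label{lemma-brenier}
Let $B$ be the Brenier map from $\nu$ to $\nu'$, as in \eqref{monge-ampere}, and let
$\kappa\in(0,1)$. There are smooth gradient maps $B_k$ with
$\kappa I_n\le\nabla B_k\le C_kI_n$, such that $B_k\to B+\kappa\,\id$ in $L^2(\nu)$ and
$\nabla B_k\to\nabla B+\kappa I_n$ in $\nu$-measure.
\end{lemma}
\begin{proof}
Write $B=\nabla\varphi$. For large $R$ put
$\varphi_R(x)=\sup_{|y|\le R}(x\cdot y-\varphi^*(y))$, where $\varphi^*$ is the Legendre transform.
This function is convex and $R$-Lipschitz. It equals $\varphi$ near each point at which
$\varphi$ is differentiable with $|\nabla\varphi|<R$. Hence $|\nabla\varphi_R|\le|B|$, $\nu$-a.e., and the
gradients and Alexandrov Hessians of $\varphi_R$ converge to those of $\varphi$ in the stated
senses. The mollifications of $\varphi_R$ are convex and have bounded Hessians. Their
gradients converge boundedly a.e., and their Hessians converge a.e.\ to the Alexandrov
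Hessian. Add $\kappa|x|^2/2$ and take a diagonal sequence.
\end{proof}

For such a map $B_k$, the maps $(1-t)\id+tB_k$, $t\in[0,1]$, form a flow. By concavity of
$\ln\det$,
\begin{equation}
 \ln\det\big((1-t)I_n+t\nabla B_k\big)\ge t\ln\det\nabla B_k\ge n\ln\kappa .
 \label{logdet}
\end{equation}

\begin{lemma}
\label{lemma-plan}
Suppose that $\mathcal C_T<\infty$, and let $\eta>0$. There are a flow $X$ and a schedule
$(\theta,1)$ that fits $\bar J(s):=\int J(x,s)\,d\rho^0(x)$, such that
\[
 \W\big((X_T)_\#\rho^0,\rho^1\big)\le\eta,\qquad
 \xi\int_0^T\Big(\int|\dot X_s|^2d\rho^0+n(\theta-1)\Big)ds\le\mathcal C_T+\eta .
\]
If $\rho^0$ and $\rho^1$ are Gaussian, the maps $X_s$ can be chosen affine. Moreover,
$\limsup_{T'\to T}\mathcal C_{T'}\le\mathcal C_T$.
\end{lemma}
\begin{proof}
Take a nearly optimal plan $(\rho,\theta)$. If the end states are Gaussian, replace each
$\rho_s$ by the Gaussian with the same mean and covariance. This does not decrease the
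entropy, and by Gelbrich's inequality~\cite{gelbrich} it does not increase Wasserstein
distances.

Put $e(s)=S(\rho_s)-S(\rho^0)$ and $\Lambda=\exp(-2e/n)$. By \eqref{plan},
$\Lambda\le\theta\exp(-2\sigma_\theta/n)$ a.e., so $\Lambda\in L^1$. Divide $[0,T]$ into $k$ equal
intervals. In the interior of each, choose a point at which $\Lambda$ is at most its mean over
that interval. Together with $0$ and $T$, these points form a partition $(s_j)$. Let $\bar e$ be
the piecewise linear interpolation of the values $e(s_j)$.

On each of the $k$ intervals, $\exp(-2\bar e/n)$ is at most the largest of the means of $\Lambda$
over that interval and its neighbors. On the first and last intervals one has to add
$\Lambda(0)+\Lambda(T)$ to this bound. These majorants converge to $\Lambda$ in $L^1$ as $k\to\infty$.
Therefore
\[
 \theta_1:=\max\Big\{\theta,\ \exp\Big(\frac2n(\sigma_\theta-\bar e)\Big)\Big\}\longrightarrow\theta
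 \quad\text{in }L^1 .
\]
Since $\sigma_{\theta_1}\le\sigma_\theta$, Lemma~\ref{lemma-strict} applies to $\theta_1$ and $\bar e$. It gives
a schedule $(\theta_2,1)$ that fits $\bar e$, with $\theta_2$ close to $\theta$ in $L^1$.

The piecewise geodesic through the $\rho_{s_j}$ has no larger action than $\rho$, and its entropy
is at least $S(\rho^0)+\bar e$. Together with $\theta_2$ it is a plan in which both constraints hold
with a uniform margin. It remains a plan after time is rescaled by a factor close to one.
This proves the last assertion.

We construct the flow successively on the intervals $[s_j,s_{j+1}]$. Fix $\eta'>0$, and suppose
that $X_{s_j}$ is given. The measure $\nu=(X_{s_j})_\#\rho^0$ has entropy $S(\rho^0)+\bar J(s_j)$. Let
$B$ be the Brenier map from $\nu$ to $\rho_{s_{j+1}}$. Lemma~\ref{lemma-brenier} with small $\kappa$,
Fatou's lemma and \eqref{monge-ampere} give a smooth map $B'$ such that
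\[
 \|B'-B\|_{L^2(\nu)}\le\eta',\qquad\int\ln\det\nabla B'\,d\nu\ge S(\rho_{s_{j+1}})-S(\nu)-\eta' .
\]
In the Gaussian case $B$ is affine, and we take $B'=B$. Put
$X_s=((1-t)\id+tB')\circ X_{s_j}$, where $t=(s-s_j)/(s_{j+1}-s_j)$. Then
$\bar J(s_{j+1})\ge\bar e(s_{j+1})-\eta'$ and
$\W((X_{s_{j+1}})_\#\rho^0,\rho_{s_{j+1}})\le\eta'$.

By \eqref{logdet}, $\bar J\ge\bar e-\eta'$ on all of $[0,T]$. The action on $[s_j,s_{j+1}]$ is at most
$(\W(\rho_{s_j},\rho_{s_{j+1}})+2\eta')^2/(s_{j+1}-s_j)$. For small $\eta'$, the flow $X$ and the schedule
$(\theta_2,1)$ have the required properties.
\end{proof}

\subsection{The thermodynamic limit}
\label{subsec-many}

We can now identify the minimal heat per particle, defined in \eqref{minimal-heat}.

\begin{thm}
\label{thm-many}
For all $n\ge1$, all $\xi,T>0$, and all bounded probability densities $\rho^0,\rho^1$ with finite
second moments,
\[
 \lim_{\eta\downarrow0}\ \inf_{N\ge1}Q_{N,\eta}
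 =\lim_{\eta\downarrow0}\ \limsup_{N\to\infty}Q_{N,\eta}=\mathcal C_T .
\]
In particular, if $\Delta\le0$, the minimal entropy production per particle is given by
\eqref{formula}, and it is infinite for $T\le|\Delta|/(\xi n)$.
\end{thm}
\begin{proof}
The constraint in \eqref{minimal-heat} implies $\W^2(\bar\pi_T,\pi^1)\le\eta$. So the first limit is
at least $\mathcal C_T$, by Proposition~\ref{prop-lower}.

For the upper bound, assume that $\mathcal C_T<\infty$. Take $X$ and $\theta$ from
Lemma~\ref{lemma-plan} with accuracy $\eta'$, and let $L$ bound the gradient of the vector field
of $X$. Let $X$ act on each of the $N$ particles. This is a flow on $\R^{nN}$ with the same
bound $L$, and its logarithmic Jacobian is $\sum_iJ(x_i,s)$. In dimension $nN$, the schedule
$(\theta,1)$ fits at $(x_1,\dots,x_N)$ exactly when it fits $N^{-1}\sum_iJ(x_i,\cdot)$ in dimension $n$.

The functions $J(x,\cdot)$ vanish at $0$ and are $nL$-Lipschitz. By the law of large numbers,
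$N^{-1}\sum_iJ(x_i,\cdot)\to\bar J$ uniformly on $[0,T]$, in probability under
$(\rho^0)^{\otimes N}$. Hence $(\theta,1)$ fits outside a set of probability $\delta_N\to0$. On that set
we use the schedule $(\Theta,\Theta)$ with $\Theta=2e^{2LT}$, which does not depend on $N$.

Proposition~\ref{prop-flow}, applied in dimension $nN$, gives protocols with
\[
 \frac QN\le\mathcal C_T+2\eta'+\xi nT\Theta\delta_N,\qquad
 \frac1N\W^2\big(\pi_T,(\pi^1)^{\otimes N}\big)\le2\eta'^2+n\Theta\delta_N .
\]
Let $N\to\infty$ and then $\eta'\to0$. The last statement is Proposition~\ref{prop-value}.
\end{proof}

\subsection{A single system}
\label{subsec-one}

Let $B$ be the Brenier map from $\rho^0$ to $\rho^1$, and put
\[
 z(x)=\ln\det\nabla B(x)=\ln\rho^0(x)-\ln\rho^1(B(x)),\qquad\text{so that}\quad\int z\,d\rho^0=\Delta .
\]

\begin{thm}
\label{thm-one}
Let $n\ge1$ and $\xi,T>0$.
\begin{enumerate}
\item With $t_0,\bar z,T'$ and $\mathcal A$ as in \eqref{action},
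\begin{equation}
 \mathcal C_T\le Q_T^*\le\mathcal A+\int h_{T'}\big(\min\{z,\bar z\}\big)\,d\rho^0 .
 \label{two-sided}
\end{equation}
\item If $z$ is $\rho^0$-a.e.\ equal to a nonpositive constant, then
$Q_T^*=\mathcal C_T=\xi\W^2/T+h_T(\Delta)$.
\item If $\rho^0$ and $\rho^1$ are Gaussian, then $Q_T^*=\mathcal C_T$, for either sign of $\Delta$.
\end{enumerate}
\end{thm}
\begin{proof}
\begin{enumerate}
\item The lower bound is Proposition~\ref{prop-lower} with $N_k=1$. Suppose that the right-hand
side of \eqref{two-sided} is finite, so that $z>-\xi nT'$ a.e. Fix $\kappa\in(0,1)$. There are a
Borel set $U$ with $\rho^0(U^c)\le\kappa^3$ and a Borel function $\zeta$ on $U$, with finitely many
values, such that
\[
 -\xi nT'<\zeta<\min\{z,\bar z\},\qquad h_{T'}(\zeta)\le h_{T'}(\min\{z,\bar z\})+\kappa .
\]
Lemma~\ref{lemma-brenier} gives a map $B'$ with $\nabla B'\ge\kappa I_n$ and
$\|B'-B\|_{L^2(\rho^0)}=O(\kappa)$, such that $\ln\det\nabla B'\ge\zeta$ on a set $U'\subset U$ with
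$\rho^0(\R^n\setminus U')\le2\kappa^3$.

Let $X$ be the flow \eqref{path} with $B'$ in place of $B$. By \eqref{logdet},
$J(x,s)\ge n\ln a(s)+t(s)\zeta(x)$ on $U'$. For each value of $\zeta$, \eqref{theta-zeta} and
Lemma~\ref{lemma-strict} give a schedule $(\theta,1)$ that fits $n\ln a+t\zeta$ and satisfies
$\xi n\int(\theta-1)\le h_{T'}(\zeta)+\kappa$. We use these schedules on $U'$.

Outside $U'$ we use $(\Theta,\Theta)$ with $\Theta=2\kappa^{-2}$, which fits because $J\ge n\ln\kappa$. Its
contributions to the heat and to the squared distance from $\pi^1$ are
$O(\Theta\kappa^3)=O(\kappa)$. Apply Proposition~\ref{prop-flow} and let $\kappa\to0$.

\item Take $t_0=\bar z=0$ in \eqref{two-sided} and use Proposition~\ref{prop-value}.

\item Assume that $\mathcal C_T<\infty$. For the affine flow of Lemma~\ref{lemma-plan} we have
$J(x,\cdot)=\bar J$ for every $x$. So the schedule of that lemma fits at every point, and
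Proposition~\ref{prop-flow} gives $Q_T^*\le\mathcal C_T$. \qedhere
\end{enumerate}
\end{proof}

The second case includes any two uniform distributions on bounded sets, provided that the
final set has no larger volume than the initial one. It also includes an arbitrary $\rho^0$
and its image under a symmetric positive definite matrix of determinant at most one.

If $z$ is bounded, take $t_0=1$ and $\bar z=\|z\|_\infty$ in \eqref{two-sided}. Together with
\eqref{slow}, this gives
\[
 0\le Q_T^*-\mathcal C_T\le\frac{\mathrm{Var}_{\rho^0}(z)}{\xi nT}+O(T^{-2})\qquad\text{as }T\to\infty .
\]
The same choice shows that $Q_T^*+\Delta\to\W^2/T_0$ when $T=\xi T_0$ and $\xi\to\infty$. This is
the overdamped formula of Refs.~\onlinecite{aurell11,aurell12}.

\begin{example}[Finite-time Landauer principle with inertia]
\label{ex-landauer}
Let $\rho^0$ be uniform on $[-d,d]$ and $\rho^1$ uniform on $[0,d]$. Then $B(x)=(x+d)/2$,
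$z=-\ln2$ and $\W^2=d^2/3$. We restore the mass $m$ and the inverse temperature $\beta$, keeping
$\xi$ as the damping rate. The minimal heat of erasure is
\[
 Q_T^*=\frac{m\xi d^2}{3T}+\frac{\ln2}\beta\cdot\frac{\xi T}{\xi T-\ln2}\qquad\text{if }\xi T>\ln2 .
\]
If $\xi T\le\ln2$, the bit cannot be erased at finite cost with the momenta returned to
equilibrium. For a general symmetric double well, with $\rho^1=2\rho^0\mathbf 1_{\{q>0\}}$, we still have
$\Delta=-\ln2$. By Theorem~\ref{thm-many}, the same formula then holds per bit for a large
register under collective control, with $d^2/3$ replaced by $\W^2$.
\end{example}

\begin{remark}
Suppose that $-\xi nT<\Delta<0$. Then no protocol with $\pi_T=\pi^1$ attains the value
\eqref{formula}. Equality in the proof of Proposition~\ref{prop-value} would force
$\theta=\theta_*:=\xi nT/(\xi nT+\Delta)>1$ a.e., whereas $n\theta(s)\le\E|p(s)|^2\to n$ as $s\to0$.

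Harmonic protocols do not even approach this value when a harmonic trap is stiffened. Let
$n=1$, let the end states be centered Gaussians, and let $\varsigma(s)$ be the standard deviation
of $q(s)$. For quadratic potentials the law stays Gaussian, and the first inequality in
\eqref{constraint-k} is the identity $\sigma_\theta=\ln(\varsigma/\varsigma(0))+\frac12\ln\theta$. Along a
sequence approaching \eqref{formula}, $\varsigma$ would converge uniformly to a linear function and
$\int(\theta-\theta_*)^2/\theta$ would tend to zero. In the limit we would have
$s\Delta/T=\ln(\varsigma(s)/\varsigma(0))+\frac12\ln\theta_*$ for a.e.\ $s$, which fails near $s=0$.
\end{remark}

\begin{remark}
The identity $Q_T^*=\mathcal C_T$ does not hold for all end states. By Lemma~\ref{lemma-entropy},
$Q_T^*=\infty$ whenever $\|\rho^1\|_\infty>e^{\xi nT}\|\rho^0\|_\infty$. This can happen with $\Delta=0$, in
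which case $\mathcal C_T=\xi\W^2/T$. So collective control cannot be dropped from
Theorem~\ref{thm-many}. We do not determine $Q_T^*$ exactly outside the cases of
Theorem~\ref{thm-one}.
\end{remark}

\subsection{Dissipated work and relative entropy}
\label{subsec-work}

Suppose in addition that $\rho^j\propto e^{-V^j}$ for $j=0,1$, where $V^j$ is smooth with bounded
Hessian. Put $H^j=V^j+|p|^2/2$, and let $\Delta\mathcal F$ be the difference of the free energies.
We consider protocols for $N$ particles with
\begin{equation}
 V(\cdot,0)=\sum_iV^0(q_i),\qquad V(\cdot,T)=\sum_iV^1(q_i).
 \label{endpoints}
\end{equation}
The work is $\mathcal W=\int_0^T\partial_sV(q(s),s)\,ds$. Define
\[
 \Sigma_{N,\eta}=\inf\Big\{\frac{\E\mathcal W}N-\Delta\mathcal F:\ \eqref{endpoints}\text{ holds and }
 D_{KL}\big(\pi_T\,\|\,(\pi^1)^{\otimes N}\big)\le\eta N\Big\}.
\]

\begin{thm}
\label{thm-work}
Under these assumptions,
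\[
 \lim_{\eta\downarrow0}\ \inf_{N\ge1}\Sigma_{N,\eta}
 =\lim_{\eta\downarrow0}\ \limsup_{N\to\infty}\Sigma_{N,\eta}=\mathcal C_T+\Delta .
\]
In the second and third cases of Theorem~\ref{thm-one}, we also have
$\lim_{\eta\downarrow0}\Sigma_{1,\eta}=\mathcal C_T+\Delta$.
\end{thm}
\begin{proof}
It\^o's formula, and the fact that the free energy of $H^j$ is $\int H^jd\pi^j-S(\pi^j)$, give
\begin{equation}
 \frac{\E\mathcal W}N-\Delta\mathcal F=\frac QN+\Delta+\int H^1\,d(\bar\pi_T-\pi^1).
 \label{first-law}
\end{equation}

Consider a sequence of admissible protocols with $\eta\to0$ and with \eqref{first-law} bounded
above. Superadditivity and convexity of the relative entropy give
$D_{KL}(\bar\pi_T\,\|\,\pi^1)\le\eta$. So $\bar\pi_T\to\pi^1$ weakly, with bounded second moments in $p$.
Since $H^1$ is bounded below, $Q/N$ is bounded above, and this bounds the second moments in
$q$. The last term of \eqref{first-law} has a nonnegative lower limit. The lower bound now
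follows from Proposition~\ref{prop-lower}.

For the upper bound, assume that $\mathcal C_T<\infty$. By Lemma~\ref{lemma-plan}, we can fix
$\tau>0$ such that $\mathcal C_{T-\tau}$ exceeds $\mathcal C_T$ by as little as we wish. Take nearly
optimal protocols on $[0,T-\tau]$ from Theorem~\ref{thm-many} or Theorem~\ref{thm-one}, with
$\W^2(\pi_{T-\tau},(\pi^1)^{\otimes N})\le\eta'N$. On short intervals at the two ends, interpolate
smoothly to the potentials \eqref{endpoints}. By Gronwall's inequality, this changes the heat
and the final law (in $\W$) by arbitrarily little. Then hold the final potential on
$[T-\tau,T]$.

Couple this last stage synchronously with the stationary process. It follows that its heat
per particle and the last term of \eqref{first-law} tend to zero with $\eta'$, uniformly in $N$.

It remains to bound the relative entropy. We use a shift argument as in
Ref.~\onlinecite{guillin-wang}. Given two starting points of the last stage, with difference
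$(\delta q,\delta p)$, let $\phi$ be the cubic polynomial with $\phi(0)=\delta q$, $\dot\phi(0)=\delta p$ and
$\phi(\tau)=\dot\phi(\tau)=0$. If $(q,p)$ starts at the first point, then $(q+\phi,p+\dot\phi)$ starts at the
second and has the same endpoint. It solves \eqref{langevin} with an extra force of size at
most $|\ddot\phi|+\xi|\dot\phi|+\|\nabla^2V^1\|_\infty|\phi|$. Girsanov's theorem and joint convexity give
\[
 D_{KL}\big(\pi_T\,\|\,(\pi^1)^{\otimes N}\big)\le C\,\W^2\big(\pi_{T-\tau},(\pi^1)^{\otimes N}\big),
\]
where $C$ depends only on $\tau$, $\xi$ and $\|\nabla^2V^1\|_\infty$. Let $\eta'\to0$.
\end{proof}

\appendix
\section{Entropy balance: Proof of Lemma~\ref{lemma-entropy}}
\label{app-entropy}

Write $Z=(q,p)$, and let $\mathbf b$ be the drift of \eqref{langevin}. It is Lipschitz, with some
constant $L$, and $\mathrm{div}\,\mathbf b=-\xi n$. For a fixed path of the noise, the map
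$Z(0)\mapsto Z(s)$ is a diffeomorphism with Jacobian $e^{-\xi ns}$. This gives the bound on
$\|\pi_s\|_\infty$.

Let $G$ be an independent standard Gaussian vector in $\R^{2n}$. Put
$Z^\kappa=(q^\kappa,p^\kappa)=Z(s)+\kappa G$, and let $f_s^\kappa$ be its density. This density is smooth
and positive. For fixed $\kappa$, the function $\ln f^\kappa_s$ grows at most quadratically and its
gradient at most linearly. We convolve the Fokker--Planck equation with the Gaussian and
integrate by parts, using spatial cutoffs and the finite second moments. This gives
\begin{equation}
 \frac d{ds}S(f^\kappa_s)=\xi\,\E|\nabla_p\ln f_s^\kappa(Z^\kappa)|^2-\xi n
 +\E\big[(\mathbf b(Z^\kappa)-\mathbf b(Z))\cdot\nabla\ln f_s^\kappa(Z^\kappa)\big].
 \label{mollified-balance}
\end{equation}

Put $Y=\kappa\nabla\ln f^\kappa_s(Z^\kappa)=-\E(G\,|\,Z^\kappa)$. The last term of \eqref{mollified-balance} is at
most $L\sqrt{2n}\,\|Y\|_{L^2}\le2nL$ in absolute value. Moreover,
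$\E|Y|=\kappa\|\nabla f_s^\kappa\|_{L^1}\to0$ as $\kappa\to0$. Indeed, this is clear for smooth compactly
supported densities, and the operators $f\mapsto\kappa\nabla f^\kappa$ are uniformly bounded on $L^1$.
Since $Y$ is bounded in $L^4$, it tends to zero in $L^2$. So the time integral of the last term
tends to zero.

For a vector field $\tilde u\in C_c^\infty(\R^n)$, integration by parts gives
$\E[(p^\kappa-\tilde u(q^\kappa))\cdot\nabla_p\ln f_s^\kappa(Z^\kappa)]=-n$. Hence the first expectation in
\eqref{mollified-balance} is at least $n^2/\E|p^\kappa-\tilde u(q^\kappa)|^2$. Letting $\kappa\to0$ and then
$\tilde u\to u_s$, we see that its lower limit is at least $n/\theta(s)$.

Finally, $S(f_0^\kappa)\ge S(\pi_0)$ by concavity, and $\limsup_{\kappa\to0}S(f_s^\kappa)\le S(\pi_s)$.
Integrating \eqref{mollified-balance} in time and applying Fatou's lemma completes the proof.
\qed

\section{Smooth walls: Proof of Proposition~\ref{prop-walls}}
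\label{app-walls}

The container motion is fixed. The constants may depend on it, but not on the small
parameter $\delta$.

\emph{The potential.}
Let $\bar g=1+\ell^n\|\rho^0\|_\infty$. Let $I_\delta$ be finite sets of cells that increase to the set
of all cells as $\delta\to0$, with $|I_\delta|\le\delta^{-1/2}$. For $i\in I_\delta$, choose a smooth function
$g_i^\delta$ on $K$ such that
\[
 \delta\le g_i^\delta\le\bar g,\qquad g_i^\delta=\delta\ \text{ outside }(1-3\delta)K,\qquad
 \|g_i^\delta-g_i\|_{L^1(K)}\le C\delta .
\]
Choose smooth functions $\chi,\tilde\chi$ with values in $[0,1]$, supported in the interior of
$(1-\delta)K$. We require that $\chi=1$ on $(1-3\delta)K$, that $\int|\nabla\chi|\le C$, and that
$\tilde\chi=1$ near the support of $\chi$. With $P_i$ as in \eqref{container-data}, define
\begin{align*}
 V&=\sum_{i\in I_\delta}\tilde\chi(y_i)\Big(\theta_i\ln\frac{\bar g}{g_i^\delta(y_i)}+P_i(y_i,s)\Big),\\
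 \tilde F_s&=\sum_{i\in I_\delta}\chi(y_i)\,\lambda_i^{-n}g_i^\delta(y_i)M_{\theta_i}(p-u_i).
\end{align*}
The terms of each sum have disjoint supports, by (C2) and (C3). The potential $V$ is smooth
and compactly supported, so it is a protocol.

\emph{Convergence in total variation.}
On the support of $\nabla\chi$ we have $g_i^\delta=\delta$. Lemma~\ref{lemma-exact} therefore gives
$\|\mathcal D_V\tilde F\|_{L^1}\le C|I_\delta|\delta\le C\delta^{1/2}$ at every time. The Fokker--Planck
evolution is a contraction in $L^1$, so Duhamel's formula yields
\[
 \|\pi_s-\tilde F_s\|_{L^1}\le\|\pi^0-\tilde F_0\|_{L^1}+C\delta^{1/2}.
\]
Also, $\|\tilde F_s-F_s\|_{L^1}$ is at most $C\delta^{1/2}$ plus the mass of the cells outside $I_\delta$.
Since $F_0=\pi^0$, we obtain
\begin{equation}
 \sup_{s\le T}\|\pi_s-F_s\|_{L^1}\to0\qquad\text{as }\delta\to0 .
 \label{tv}
\end{equation}

\emph{A uniform moment bound.}
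We must rule out that the few particles which are not confined gain a large energy from
the moving walls. On each of the intervals $[0,\tau]$ and $[\tau,T]$ we construct a smooth field
$v(q,s)$ that equals $u_i$ on the cube $c_i+(1-\delta)\lambda_iK$, for every $i$, and satisfies
\begin{equation}
 |v|\le C,\qquad|\partial_sv+(v\cdot\nabla)v|\le C,\qquad\nabla v+\nabla v^\top\ge-CI_n .
 \label{field}
\end{equation}
On $[\tau,T]$, take $v=\sum_i\chi_0(y_i)u_i$, where $\chi_0$ is a fixed cutoff that equals one on $K$
and is supported in $(1+\kappa)K$. Then \eqref{field} follows from (C1) and (C3).

On $[0,\tau]$ the containers touch initially, and $\nabla v$ can only be bounded from below. Put
$\omega=\lambda/\ell\le1$. Let $\psi:\R\to\R$ be smooth and nondecreasing, with $\psi(x+\ell)=\psi(x)+\ell$,
and with $\psi=\ell/2$ on $[\delta\ell/2,\ell-\delta\ell/2]$. The maps
$Y_s(x)=\omega(s)x+(1-\omega(s))\psi(x)$ are diffeomorphisms of $\R$. Define $v$ coordinatewise by
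$v(Y_s(x),s)=\dot\omega\,(x-\psi(x))$. It has the required values on the cubes. The first two bounds
in \eqref{field} hold because $|x-\psi(x)|\le\ell$ and the acceleration is $\ddot\omega\,(x-\psi(x))$.
Since $\dot\omega\le0$, the matrix $\nabla v$ is diagonal with entries
\[
 \frac{\dot\omega\,(1-\psi')}{\omega+(1-\omega)\psi'}\ge\frac{\dot\omega}\omega\ge-C .
\]

Let $C_0$ bound all $|P_i|$ on $K$. Put $\tilde p=p-v$ and
$\mathcal E=1+C_0+V+|\tilde p|^2/2$, so that $\mathcal E\ge1+|\tilde p|^2/2$. On the support of the $i$th
term of $V$ we have $(\partial_s+v\cdot\nabla)y_i=0$. Hence, by (C1),
\[
 (\partial_s+v\cdot\nabla)V=\sum_{i\in I_\delta}\tilde\chi(y_i)
 \Big(\dot\theta_i\ln\frac{\bar g}{g_i^\delta(y_i)}+(\partial_sP_i)(y_i,s)\Big)\le C\mathcal E .
\]
Let $\mathcal L_s$ be the generator of \eqref{langevin}. A direct computation gives
\[
 (\partial_s+\mathcal L_s)\mathcal E=(\partial_s+v\cdot\nabla)V-\tilde p^\top(\nabla v)\tilde p
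 -\tilde p\cdot\big(\partial_sv+(v\cdot\nabla)v+\xi v\big)-\xi|\tilde p|^2+\xi n\le C\mathcal E .
\]
It follows that
$(\partial_s+\mathcal L_s)\mathcal E^2=2\mathcal E(\partial_s+\mathcal L_s)\mathcal E+2\xi|\tilde p|^2\le C\mathcal E^2$. The two
versions of $\mathcal E$ at time $\tau$ are comparable, because $v$ is bounded. Gronwall's inequality
gives $\sup_s\E\,\mathcal E(s)^2\le C\,\E\,\mathcal E(0)^2$.

To bound the initial value, split $K$ according to whether $g_i^\delta\ge g_i/2$. Where this
fails, we have $g_i\le2|g_i-g_i^\delta|$. Therefore
\[
 \sum_{i\in I_\delta}\int_Kg_i\ln^2\frac{\bar g}{g_i^\delta}\,dy
 \le\int\rho^0\ln^2\frac{2\bar g}{\ell^n\rho^0}\,dq+C\delta^{1/2}\ln^2\frac{\bar g}\delta .
\]
The integral on the right is finite. Indeed, its integrand is at most $C\rho^0(1+|q|^2)$ where
$\rho^0\ge e^{-|q|}$, and at most $Ce^{-|q|/2}$ elsewhere. We conclude that
$\sup_\delta\sup_{s\le T}\E|p(s)|^4<\infty$.

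\emph{Conclusion.}
This bound and \eqref{tv} give the convergence of $\E|p(s)|^2$, uniformly in $s$, and hence the
convergence of the heat. Since $|q(T)|\le|q(0)|+\int_0^T|p(s)|\,ds$, the variables
$|q(T)|^2+|p(T)|^2$ are uniformly integrable. Together with \eqref{tv}, this gives $\pi_T\to F_T$
in $\W$. \qed

\end{document}
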